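\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ao}{A^\circ}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A Quantitative Hopf Theorem for Almost--CMC Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative form of Hopf's theorem at every level of the Willmore energy. Suppose an immersed sphere in $\R^3$ has bounded Willmore energy and mean curvature within $\delta$ of $2$ in $L^2$. Then its area is within $C\delta$ of $4\pi k$ for an integer $k$, and for $k\ge2$ it lies within $C\delta^{1/\lfloor k/2\rfloor}|\log\delta|$ of a union of at most $k$ unit spheres. The exponent is optimal for $2\le k\le5$. In particular, the linear rate known below Willmore energy $8\pi$ persists below $16\pi$ up to a necessary logarithm, and it fails at $16\pi$. The proof blows up the Hopf differential and controls its poles by the holonomy of a loop of almost flat connections.
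\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems characterize the round sphere among closed surfaces of constant mean curvature (CMC) in $\R^3$. Alexandrov's theorem assumes that the surface is embedded. Hopf's theorem \cite{Ho} allows self--intersections and assumes genus zero, a hypothesis that cannot be dropped \cite{We}. The stability of Alexandrov's theorem has been studied in depth, both near one sphere and near several; see \cite{CM,JN,JMOS,Po,FZ}. These works use the domain enclosed by the surface. This paper concerns the stability of Hopf's theorem, where no such domain exists.

Let $f$ be a smooth immersion of a closed surface, with unit normal $n$, induced metric $g$ and area measure $\mu$. We write $A=dn$ for the shape operator, $\Ao$ for its trace--free part, $H=\operatorname{tr}A$ and $W=\frac14\int H^2\,d\mu$. The unit sphere has $H=2$ and $W=4\pi$. The CMC defect is the scale--invariant quantity $\|H-\overline H\|_{L^2(\mu)}$, where $\overline H$ is the average of $H$. Our starting point is the following result of Bi and Zhou, which builds on \cite{BZ22} and uses the norms of De~Lellis--M\"uller \cite{DM}.

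\begin{theorem}[Linear rigidity below two spheres \cite{BZ26}]\label{thm:BZ}
Let $\alpha\in(0,\frac12)$. A closed connected immersed surface with $W\le8\pi(1-\alpha)$ and $\|H-\overline H\|_{L^2}\le\delta_0(\alpha)$ is an embedded sphere. After a dilation and a translation it has a conformal parametrization $f$, with metric $e^{2u}g_{\Sp^2}$, such that
\[
\|f-\mathrm{id}\|_{W^{2,2}}+\|u\|_{L^\infty}\le C(\alpha)\|H-\overline H\|_{L^2}.
\]
\end{theorem}

The bound $W<8\pi$ forces embeddedness \cite{LY} and excludes bubbling. Without it, almost--CMC spheres can degenerate to trees of branched covers of round spheres, joined by small immersed minimal surfaces. We allow all such degenerations. The second fundamental form then concentrates in $L^2$, so we measure $\Ao$ in $L^1$ and compare surfaces in the Hausdorff distance $d_{\mathcal H}$.

If the defect is small, then $\overline H\neq0$ because $W\ge4\pi$. A dilation and a choice of normal then give $\overline H=2$. We therefore state the results for $H-2$. Put
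\[
\nu_k:=\max\{1,\lfloor k/2\rfloor\}.
\]

\begin{theorem}[Quantitative Hopf theorem]\label{thm:main}
For every $\Lambda<\infty$ there are $\delta_0\in(0,\frac12)$ and $C<\infty$ with the following property. Let $0<\delta\le\delta_0$, and let $f:\Sp^2\to\R^3$ be a smooth immersion with
\begin{equation}\label{eq:hyp}
W\le\Lambda,\qquad \|H-2\|_{L^2(\mu)}\le\delta .
\end{equation}
Then there are an integer $k\ge1$ and a set $P\subset\R^3$ of at most $k$ points such that
\begin{equation}\label{eq:quant}
|W-4\pi k|+|\mu(\Sp^2)-4\pi k|\le C\delta
\end{equation}
and
\begin{equation}\label{eq:main}
\int|\Ao|\,d\mu+\int\dist(f-n,P)\,d\mu+d_{\mathcal H}\Bigl(f(\Sp^2),\bigcup_{c\in P}\partial B_1(c)\Bigr)\le C\delta^{1/\nu_k}|\log\delta| .
\end{equation}
\end{theorem}

Estimate \eqref{eq:quant} comes from an inequality that needs neither an energy bound nor smallness, and involves only the $L^1$ defect.

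\begin{theorem}[Linear quantization of area]\label{thm:area}
There is an absolute constant $C$ such that every smooth immersion $f:\Sp^2\to\R^3$ satisfies
\[
\dist\bigl(\mu(\Sp^2),4\pi\Z\bigr)\le C\bigl(1+\mu(\Sp^2)\bigr)\int|H-2|\,d\mu .
\]
\end{theorem}

For $k\le3$ the rate in \eqref{eq:main} is $\delta|\log\delta|$. The loss of linearity at $k=4$ is real.

\begin{theorem}[Optimality and the four--sphere threshold]\label{thm:sharp}
In each case below there are $c>0$ and immersed spheres with $\|H-2\|_{L^2}\le\delta\to0$ and $W\to4\pi k$, for which both $\int|\Ao|\,d\mu$ and the Hausdorff distance to every union of at most $k$ unit spheres are at least
\begin{itemize}
\item[(a)] $c\,\delta|\log\delta|$, if $k\ge2$; here also $|W-4\pi k|\ge c\delta$;
\item[(b)] $c\,\delta^{1/2}|\log\delta|^{-1/4}$, if $k\ge4$.
\end{itemize}
\end{theorem}

Thus \eqref{eq:quant} is sharp, \eqref{eq:main} is sharp for $k=2,3$, and its exponent is sharp for $k=4,5$. We do not know the optimal exponent for $k\ge6$. The surfaces in (b) consist of four unit spheres attached to a small copy of Bryant's minimal surface with four planar ends \cite{Br}.

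\begin{remark}
For genus zero, Theorem~\ref{thm:BZ} holds with $\delta_0(\alpha)=c\alpha$ and a constant independent of $\alpha$. Indeed, \eqref{eq:quant} then forces $k=1$ and $W\le6\pi$, so the case $\alpha=\frac14$ applies. Theorem~\ref{thm:sharp}(a) shows that this order of $\delta_0(\alpha)$ is optimal.
\end{remark}

\textbf{Relation to other bubbling results.}
Bubble tree convergence, without rates, is known for the $H$--system \cite{BC}, for CMC spheres of large mean curvature in $3$--manifolds \cite{Lau}, and for immersed spheres of bounded total curvature \cite{MR}. For the $H$--system, \cite{MRS} proves \L ojasiewicz inequalities near one bubble on a surface of positive genus, and \cite{GLZ} shows that bubbles of degree three can be degenerate. By Theorem~\ref{thm:main}, this degeneracy does not affect the exponent for immersions with $k=3$. The closest quantitative analogues are the quantization estimates of Topping \cite{To04} and Waldron \cite{Wa} for almost harmonic maps $\Sp^2\to\Sp^2$. They also quantify the vanishing of a Hopf differential, but they measure the tension in a fixed metric on the domain. We know of no earlier rate for immersed almost--CMC spheres beyond the threshold $8\pi$.

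\medskip
\textbf{Strategy of the proof.}
In Section~2 we bound the conformal factor away from finitely many points. We also show that, up to a small area, the surface occupies only $O(|\log\delta|)$ conformal scales.

Section~3 uses the loop of connections that is flat exactly when $H=2$; see \cite{Law,Uh,Hi}. Its Chern--Simons integral gives Theorem~\ref{thm:area}. For exact solutions this idea underlies the energy quantization of harmonic spheres in unitary groups \cite{Va}, and Chern--Simons theory is applied to CMC surfaces in \cite{HHT}. We then expand the holonomy in the loop parameter. This shows that a pole of the Hopf differential forces a defect of a definite order.

In Section~4 we blow up the Hopf differential at the scale where it is largest. The limit is a nonzero meromorphic quadratic differential on $\Sp^2$. It has no double poles, so it has at least four simple ones. Counting the curvature concentrated at these poles shows that one of them forces a defect of order at most $\nu_k$. Section~5 deduces closeness to spheres, and Section~6 contains the examples.

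\section{Estimates for the conformal factor}

In Sections 2--5, except in the proof of Theorem~\ref{thm:area}, we assume \eqref{eq:hyp} with $\delta\le\frac12$, and $C$ depends only on $\Lambda$. Put $h=H-2$ and $W(U)=\frac14\int_UH^2\,d\mu$. The Gauss curvature is $K=\frac14H^2-\frac12|\Ao|^2$. By Gauss--Bonnet and \eqref{eq:hyp},
\begin{equation}\label{eq:basic}
\frac12\int|\Ao|^2d\mu=W-4\pi,\qquad \int(1+|A|^2)\,d\mu\le C,\qquad \int\bigl|\tfrac14H^2-1\bigr|\,d\mu\le C\delta .
\end{equation}
For $x\in\R^3$ put $y=f-x$ and $Y=\langle y,n\rangle/|y|^2$. Since $\Delta_gf=-Hn$, we have $\Delta_g\log|y|=2Y^2-HY$ away from $f^{-1}(x)$, with a Dirac mass of weight $2\pi$ at each point of $f^{-1}(x)$. Testing with a Lipschitz function $\phi$ gives a weighted form of the Li--Yau--Simon identity \cite{LY,Si}:
\begin{equation}\label{eq:LY}
\int\phi\,\frac{H^2}4\,d\mu=4\pi\sum_{f(p)=x}\phi(p)+4\int\phi\Bigl(Y-\frac H4\Bigr)^2d\mu+2\int\langle\nabla\phi,\nabla\log|y|\rangle\,d\mu .
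\end{equation}

Orient $\Sp^2$ by $n$. A \emph{chart} is an oriented conformal identification of $(\Sp^2,g)$ with $\C\cup\{\infty\}$. In a chart, $g=e^{2u}|dz|^2$, $-\Delta u=Ke^{2u}$ and $\nabla u\to0$ at infinity. Hence
\begin{equation}\label{eq:green}
\nabla u(z)=-\frac1{2\pi}\int\frac{z-\zeta}{|z-\zeta|^2}\,K\,d\mu(\zeta),\qquad \int_{D(z_0,R)}|\nabla u|\le CR .
\end{equation}
Here $D(z_0,R)$ is a Euclidean disc, and integrals over subsets of $\C$ are Lebesgue integrals unless $d\mu$ is written. Given a center $z_0$, let $\bar u(t)$ be the mean of $u$ on $\partial D(z_0,e^t)$, and set
\[
\kappa(t)=\int_{D(z_0,e^t)}K\,d\mu,\qquad E(t)=\frac d{dt}\int_{D(z_0,e^t)}|A|^2d\mu .
\]
Then $\bar u'=-\kappa/2\pi$. The next two lemmas are in the spirit of \cite{MS} and of the isoperimetric proof of Wente's inequality in \cite{To97}.

\begin{lemma}[Almost integrality]\label{lem:int}
There is an absolute constant $C_0$ with $\dist(\kappa(t),4\pi\Z)\le C_0E(t)$.
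\end{lemma}

\begin{proof}
The number $\kappa(t)$ is the signed area covered by $n$ on the disc. The length $L$ of the image of the boundary circle under $n$ satisfies $L^2\le2\pi E(t)$. If $L\ge1$, the claim is trivial. If $L<1$, cone this curve off in a hemisphere, with area at most $CL^2$. The resulting closed surface has signed area in $4\pi\Z$.
\end{proof}

\begin{lemma}[Mean value estimates]\label{lem:mean}
Let $D=D(z_0,R)$.
\begin{itemize}
\item[(i)] If $W(D)\le\frac72\pi$, then $e^{u(z_0)}\le C/R$.
\item[(ii)] If $\int_D|A|^2d\mu\le4\pi$, then $|u(z_0)-\fint_Du|\le C\int_D|A|^2d\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u(z_0)-\bar u(t)=\frac1{2\pi}\int_{-\infty}^t\kappa$. Let $e^t\le R$. In case (i), $\kappa\le\frac72\pi$, so $\kappa\le7\dist(\kappa,4\pi\Z)\le7C_0E$. Therefore $u(z_0)\le\fint_Du+C$, and Jensen's inequality gives the claim. In case (ii), $|\kappa|\le2\pi$, so $|\kappa|\le C_0E$.
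\end{proof}

\begin{lemma}[Concentration points]\label{lem:points}
In every chart there are $z_1,\dots,z_N\in\C$, with $1\le N\le\Lambda$, such that
\[
e^{u}\le C/\rho,\qquad\text{where }\rho(z):=\min_i|z-z_i|.
\]
\end{lemma}

\begin{proof}
Let $R(z)$ be the largest radius with $W(D(z,R(z)))=\frac72\pi$. This function is positive and $1$--Lipschitz, and it tends to infinity with $|z|$. Choose $z_1,z_2,\dots$ successively, so that $z_i$ minimizes $R$ among the points whose open disc is disjoint from the discs already chosen. The process stops after at most $\Lambda$ steps. For each $z$, the disc $D(z,R(z))$ meets a chosen disc with $R(z_i)\le R(z)$. Thus $\rho(z)\le2R(z)$, and Lemma~\ref{lem:mean}(i) applies.
\end{proof}

\begin{lemma}[Few scales carry the area]\label{lem:scales}
For each $z_0\in\C$ there is a union $G(z_0)$ of at most $C|\log\delta|$ annuli $\{e^l\le|z-z_0|<e^{l+1}\}$, $l\in\Z$, such that $\mu(\C\setminus G(z_0))\le\delta^2$.
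\end{lemma}

\begin{proof}
Fix $\eps_0\in(0,1)$ with $(C_0+1)\eps_0<2\pi$. Let $(t_1,t_2)$ be a bounded interval of length at least $4$ with $\int_{t_1}^{t_2}E\le\eps_0$. On this interval $E\le\eps_0$ somewhere, and $\kappa$ varies by at most $\eps_0$. So there is an integer $s$ with $|\kappa-4\pi s|<2\pi$ throughout, and Lemma~\ref{lem:int} improves this to $|\kappa-4\pi s|\le C_0E$. Consequently $v(t):=t+\bar u(t)$ is within $C$ of an affine function of slope $1-2s$. This slope has modulus at least one.

By Jensen's inequality, $2\pi\int e^{2v}dt\le\mu(\Sp^2)$. Hence $v\le C$ at some point within distance one of each endpoint. It follows that
\[
v(t)\le C-\dist(t,\{t_1,t_2\}).
\]
Let $|z-z_0|=e^t$ with $t_1+1\le t\le t_2-1$. Apply Lemma~\ref{lem:mean}(ii) on $D(z,e^t/2)$, and apply \eqref{eq:green} with the Poincar\'e and trace inequalities on $D(z_0,2e^t)$. This gives $u(z)\le\bar u(t)+C$, and so
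\[
|z-z_0|\,e^{u(z)}\le Ce^{-\dist(t,\{t_1,t_2\})}.
\]
By exhaustion, this also holds on half--lines. Now cut $\R$ at no more than $C$ points into intervals with $\int E\le\eps_0$. Keep those $l$ that lie within $C|\log\delta|$ of a cut point. The last estimate bounds the remaining area by $\delta^2$.
\end{proof}

\section{A loop of almost flat connections}

Identify $\R^3$ with the imaginary quaternions, so that $[X,X']=2X\times X'$. For $t\in\R/2\pi\Z$ set
\[
\alpha=\tfrac12\sin t\;df-\tfrac12(1-\cos t)\;n\times df .
\]
A dot denotes $\partial_t$. We have $d(n\times df)=Hn\,d\mu$ and $\alpha\wedge\alpha=(1-\cos t)\,n\,d\mu$. Evaluating on an orthonormal frame also gives $\langle\alpha\wedge\dot\alpha\rangle=\frac12(1-\cos t)\,d\mu$. Therefore
\begin{equation}\label{eq:curv}
F:=d\alpha+\alpha\wedge\alpha=-\tfrac12(1-\cos t)\,h\,n\,d\mu,\qquad \int_0^{2\pi}\langle\alpha\wedge\dot\alpha\rangle\,dt=\pi\,d\mu .
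\end{equation}
Parallel transport along a curve $\gamma$ is the solution $\Phi\in\Sp^3$ of $\Phi'=\Phi\,\alpha(\gamma')$. The holonomy around an embedded disc differs from $1$ by at most the integral of $|F|$ over the disc. Hence, for every $t$ and every circle in a chart,
\begin{equation}\label{eq:hol}
|\mathrm{Hol}-1|\le\int|h|\,d\mu .
\end{equation}

\subsection{Quantization of the area}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Constants in this proof are absolute. We may assume that $\int|h|\,d\mu<\frac14$ and, by approximation, that $f$ is real analytic. Fix $\eps$ with $\int|h|\,d\mu<\eps\le\frac14$, and put $M=1+\operatorname{diam}(\Sp^2,g)$. Topping's inequality $\operatorname{diam}(\Sp^2,g)\le C\int|H|\,d\mu$ \cite{To08} gives $M\le C(1+\mu(\Sp^2))$. It suffices to prove $\dist(\mu(\Sp^2),4\pi\Z)\le CM\eps$.

\emph{Step 1: a sweepout.} Let $\sigma:[0,2]\times\R/2\pi\Z\to\Sp^2$ be constant on each boundary circle. Write $\sigma^*d\mu=J\,dr\wedge ds$, and let $L(r,s)$ be the length of $\sigma(\cdot,s)|_{[0,r]}$. We construct a smooth $\sigma$ of degree one with
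\begin{equation}\label{eq:sweep}
\int|h||J|<\eps,\qquad\int(1+L)|h||J|<M\eps,\qquad L(2,0)<M .
\end{equation}
The cut locus $T$ of a point in an analytic $2$--sphere is a finite tree \cite{My}, and the cut time is a Lipschitz function of the initial direction \cite{IT}. For $r\le1$, let $\sigma(\cdot,s)$ be the geodesic leaving this point in direction $s$, followed at constant speed up to its cut point. For $r\ge1$, let $\sigma(\cdot,s)$ run at constant speed along the arc of $T$ from $\sigma(1,s)$ to $\sigma(1,0)$.

This map is Lipschitz. On $\{0<r<1\}$ it parametrizes a set of full measure injectively, and $L\le M-1$ there. On $\{r>1\}$ we have $J=0$ almost everywhere. So the first two inequalities in \eqref{eq:sweep} hold, and $L(2,s)<M$ for $s$ near $0$. Approximate $\sigma$ uniformly by smooth maps, constant on each boundary circle, whose derivatives converge boundedly almost everywhere. After a shift in $s$, a close approximation satisfies \eqref{eq:sweep}.

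\emph{Step 2: an identity.} Let $\alpha_r$, $\alpha_s$, $F_{rs}$ be the components of the pullbacks by $\sigma$. Solve $\partial_r\Phi=\Phi\alpha_r$ with $\Phi=1$ at $r=0$, and put
\[
\zeta=\Phi^{-1}\partial_s\Phi,\qquad\xi=\Phi^{-1}\dot\Phi,\qquad\chi=\alpha_s-\zeta .
\]
All three vanish at $r=0$, and $\chi=-\zeta$ at $r=2$. The Maurer--Cartan equations give
\begin{gather*}
\partial_r\zeta-\partial_s\alpha_r+[\alpha_r,\zeta]=0,\qquad \dot\zeta=\partial_s\xi+[\zeta,\xi],\\
\partial_r\xi+[\alpha_r,\xi]=\dot\alpha_r,\qquad\partial_r\chi+[\alpha_r,\chi]=F_{rs}.
\end{gather*}
Integrals below are over $(r,s,t)$. By \eqref{eq:curv} and an integration by parts in $t$,
\[
\pi\mu(\Sp^2)=-2\int\langle\zeta,\dot\alpha_r\rangle-2\int\langle\chi,\dot\alpha_r\rangle .
\]
For the second term we use $\langle\chi,\dot\alpha_r\rangle=\partial_r\langle\chi,\xi\rangle-\langle F_{rs},\xi\rangle$. For the first, put $\mathcal T=\langle[\alpha_r,\zeta],\xi\rangle$. Then
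\[
\int\langle\zeta,\dot\alpha_r\rangle=\int\bigl(\langle\zeta,\partial_r\xi\rangle-\mathcal T\bigr),\qquad
\int\langle\zeta,\dot\alpha_r\rangle=-\int\langle\dot\zeta,\alpha_r\rangle=\int\bigl(\langle\xi,\partial_s\alpha_r\rangle-\mathcal T\bigr).
\]
Adding these and integrating by parts in $r$ gives $2\int\langle\zeta,\dot\alpha_r\rangle=\int_{r=2}\langle\zeta,\xi\rangle-\int\mathcal T$. Finally, $\int\mathcal T=2\mathcal V$, where $\mathcal V$ is the signed volume in $\Sp^3$ covered by $\Phi$. We obtain
\begin{equation}\label{eq:CS}
\pi\mu(\Sp^2)=2\mathcal V+2\int\langle F_{rs},\xi\rangle-\int_{r=2}\langle\chi,\xi\rangle .
\end{equation}

\emph{Step 3: the errors.} Since $\partial_r(\Phi\xi\Phi^{-1})=\Phi\dot\alpha_r\Phi^{-1}$, we have $|\xi|\le L/2$. The middle term in \eqref{eq:CS} is thus at most $CM\eps$ in modulus. Next put
\[
B(s,t)=\Phi\chi\Phi^{-1}\big|_{r=2}=\int_0^2\Phi F_{rs}\Phi^{-1}dr .
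\]
By \eqref{eq:sweep}, $\int|B|\,ds\le\eps$ and $\int|\dot B|\,ds\le M\eps$ for each $t$. Write $\Phi(2,s,t)=\gamma(s,t)\Phi(2,0,t)$, so that $\partial_s\gamma=-B\gamma$ and $\gamma(0,t)=1$. Then
\[
|\gamma-1|\le\int|\partial_s\gamma|\,ds\le\eps,\qquad|\dot\gamma|\le M\eps .
\]
Since $L(2,0)<M$, it follows that $|\xi|\le M$ at $r=2$. The last term in \eqref{eq:CS} is therefore also at most $CM\eps$ in modulus.

Extend $\Phi$ to $2\le r\le3$ by replacing $\gamma$ with the unit quaternion in the direction of $1+(3-r)(\gamma-1)$. This adds a volume of at most $CM\eps^2$. The extended map is independent of $s$ at $r=0$ and at $r=3$. It thus defines a map $\Sp^2\times\Sp^1\to\Sp^3$, whose signed volume lies in $2\pi^2\Z$. Now \eqref{eq:CS} gives the claim.
\end{proof}

Together with \eqref{eq:basic} and $W\ge4\pi$, this proves \eqref{eq:quant} for small $\delta_0$.

\subsection{Poles of the Hopf differential}

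In a chart, define the Hopf differential $Q\,dz^2$ by $\Ao v=e^{-2u}\overline{Qv}$ for $v\in\C$. Then $\int_U|\Ao|\,d\mu=\sqrt2\int_U|Q|$. Let $\mathcal N=\{\frac12<|z|<2\}$.

\begin{lemma}[The cost of a pole]\label{lem:pole}
Let $f_j$ satisfy \eqref{eq:hyp} with $\delta=\delta_j$, and fix a chart for each $f_j$. Let $\beta\in2\Z$, $m\in\{1,2\}$ and $c\in\C\setminus\{0\}$. Suppose there are positive numbers with $\ell_j\to0$ and $q_j/\ell_j\to0$ such that, on $\mathcal N$,
\begin{equation}\label{eq:model}
u_j-\log\ell_j\to\beta\log|z|\ \text{ in }L^\infty\cap W^{1,1},\qquad Q_j/q_j\to cz^{-m}\ \text{ in }L^1 .
\end{equation}
Put $\nu=1$ if $m=2$, and $\nu=\max\{\beta+1,-\beta\}$ if $m=1$. Then $\liminf\delta_j/q_j^{\nu}>0$.
\end{lemma}

\begin{proof}
We may pass to subsequences. By Fubini's theorem, there are centered circles with radii in $(1,\frac32)$ on which $\nabla u_j$ and $Q_j/q_j$ converge in $L^1$, and on which $\int|h_j|e^{u_j}|dz|\le C\delta_j$. We dilate them to the unit circle, which changes $\ell_j$ and $q_j$ by bounded factors. Drop the index $j$, and put $\ell'=q/\ell$.

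\emph{Step 1: the moving frame.} The frame $(e^{-u}\partial_1f,e^{-u}\partial_2f,n)$ lifts to a map $\Theta:\C\to\Sp^3$. In this frame, $2\Theta^{-1}d\Theta$ has normal component $*du$ and tangential component $n\times dn$. Identify the tangent plane with $\C$, and put $\lambda=e^{-it}$. Then $df=e^udz$, $dn=\frac H2e^udz+e^{-u}\bar Q\,d\bar z$ and $\alpha=\frac i2(\lambda-1)e^udz$. In the standard representation of the quaternions by $2\times2$ matrices, the gauge transform of $\alpha$ by $\Theta$ is
\[
\frac12\begin{pmatrix}-i*du&-\bar\varpi\\ \varpi&i*du\end{pmatrix},\qquad \varpi=\bigl(\lambda+\tfrac h2\bigr)e^udz+e^{-u}\bar Q\,d\bar z .
\]
By \eqref{eq:hol}, its holonomy around the unit circle is $I+O(\delta)$, uniformly for $|\lambda|=1$. This remains true after we delete the term containing $h$, because parallel transport is unitary.

For $z=e^{i\vartheta}$ let $\varphi(\vartheta)=\int_0^\vartheta*du$. Then $\varphi\to\beta\vartheta$ uniformly on $[0,2\pi]$. Write the parallel transport as $Z\cdot\operatorname{diag}(e^{-i\varphi/2},e^{i\varphi/2})$. Then $Z(0)=I$ and
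\[
Z^{-1}dZ=\begin{pmatrix}0&b-\lambda^{-1}\bar a\\ \lambda a-\bar b&0\end{pmatrix},\qquad a=\tfrac12e^{u+i\varphi}dz,\quad b=-\tfrac12e^{-u-i\varphi}Q\,dz .
\]
In $L^1$ of the circle, $a/\ell$ and $b/\ell'$ converge to nonzero multiples of $z^\beta dz$ and $z^{-\beta-m}dz$. Moreover, $Z(2\pi)$ differs by $O(\delta)$ from a diagonal matrix that does not depend on $\lambda$. So all Fourier coefficients in $\lambda$ of the entries of $Z(2\pi)$ are $O(\delta)$, except for the constant terms on the diagonal.

\emph{Step 2: one Fourier coefficient.} The Picard series expresses $Z(2\pi)$ as a sum of iterated integrals of words in $a,\bar a,b,\bar b$. The letters come alternately from the two off--diagonal entries. For the coefficient of $\lambda^p$ in a given entry, every contributing word has $\#a-\#\bar a=p$ and the same value $p'$ of $\#b-\#\bar b$. We make the following choice:
\[
\begin{array}{c|c|c|c}
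\text{case}&\text{entry}&(p,p')&\text{word without conjugates}\\\hline
m=2&(1,1)&(1,1)&ba\\
m=1,\ \beta\ge0&(1,2)&(\nu-1,\nu)&bab\cdots b\\
m=1,\ \beta<0&(2,1)&(\nu,\nu-1)&aba\cdots a
\end{array}
\]
Every other contributing word has additional pairs $a,\bar a$ or $b,\bar b$. Since $\ell,\ell'\to0$, these words sum to $o(\ell^p\ell'^{p'})$. The coefficient is therefore $\ell^p\ell'^{p'}(c'\mathcal I+o(1))$. Here $c'\ne0$, and $\mathcal I$ is the iterated integral of the listed word in the forms $z^\beta dz$ and $z^{-\beta-m}dz$. As $\ell^p\ell'^{p'}\ge(\ell\ell')^\nu=q^\nu$, it remains to show that $\mathcal I\ne0$.

For $m=2$ we have $\beta+1\neq0$, and
\[
\mathcal I=-\frac1{\beta+1}\oint(z^{-\beta-1}-1)z^\beta dz=-\frac{2\pi i}{\beta+1}.
\]
For $m=1$ we integrate alternately against $z^{-\nu}dz$ and $z^{\nu-1}dz$, starting and ending with the first form, which occurs $\nu$ times. Ignore the constants of integration for a moment. The successive primitives are then nonzero multiples of monomials with exponents
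\[
1-\nu,\ 1,\ 2-\nu,\ 2,\ \dots,\ -1,\ \nu-1,
\]
and the last integrand is a nonzero multiple of $dz/z$. A constant created by the second form restarts this sequence too late to produce $dz/z$. A constant created by the first form produces only the positive exponents $\nu,1,\nu+1,2,\dots$. So the constants contribute nothing, and $\mathcal I\ne0$.
\end{proof}

\section{Controlling the Hopf differential by the CMC defect}

We first show that $Q$ is almost holomorphic wherever $e^u$ is bounded above. As in the almost--Schur lemma \cite{DT}, the argument combines a divergence identity with Bochner's formula.

\begin{lemma}[Almost holomorphicity]\label{lem:holo}
Suppose $e^u\le M$ on a disc $D$. Then there is a holomorphic function $Q'$ on $D$ with $\|Q-Q'\|_{L^1(D)}\le C(\Lambda,M,D)\,\delta$.
\end{lemma}

\begin{proof}
Regard $X\in C_c^\infty(D;\C)$ as a vector field. The trace--free symmetric part $S$ of $\nabla^gX$ is the map $v\mapsto X_{\bar z}\bar v$. The Codazzi equation $\dv_g\Ao=\frac12\nabla h$ gives
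\[
2\operatorname{Re}\int QX_{\bar z}=\int\langle\Ao,S\rangle\,d\mu=\frac12\int h\dv_gX\,d\mu .
\]
Bochner's formula and $K\le\frac14H^2$ give
\[
\frac12\int(\dv_gX)^2d\mu\le\int\bigl(|S|^2+K|X|_g^2\bigr)d\mu\le M^2\bigl(2\|X_{\bar z}\|_{L^2}^2+\Lambda\|X\|_{L^\infty}^2\bigr).
\]
By the Cauchy--Pompeiu formula, $\|X\|_{L^\infty}\le C(D)\|X_{\bar z}\|_{L^4}$. Applying the above to $X$ and $iX$, we get $|\int QX_{\bar z}|\le C\delta\|X_{\bar z}\|_{L^4}$. The Hahn--Banach theorem yields $Q''$ with $\|Q''\|_{L^{4/3}(D)}\le C\delta$ and $\int(Q-Q'')X_{\bar z}=0$ for all $X$. By Weyl's lemma, $Q'=Q-Q''$ is holomorphic.
\end{proof}

Fix a chart and points $z_i$ as in Lemma~\ref{lem:points}. We call the discs $D(z,\rho(z)/4)$ \emph{cells}, and put
\[
q^*=\sup_{z}\int_{D(z,\rho(z)/4)}|Q| .
\]

\begin{proposition}[Estimate on cells]\label{prop:cell}
With $k$ as in \eqref{eq:quant}, we have $q^*\le C\delta^{1/\nu_k}$.
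\end{proposition}

\begin{proof}
Otherwise there is a sequence $f_j$, with $k$ and $N$ fixed, such that $\delta_j/(q_j^*)^{\nu_k}\to0$. Since $q_j^*\le C$, also $\delta_j\to0$ and $\delta_j/q_j^*\to0$. We pass to subsequences without comment.

\emph{Step 1: the limit differential.} After a complex affine change of chart, $\rho_j(0)=1$ and the cell at $0$ carries at least $q_j^*/2$. The concentration points converge in $\C\cup\{\infty\}$. Let $\mathcal S\neq\emptyset$ be the set of their finite limits. Locally on $\C\setminus\mathcal S$, the functions $e^{u_j}$ are uniformly bounded and $Q_j/q_j^*$ is bounded in $L^1$. By Lemma~\ref{lem:holo} and Montel's theorem,
\[
Q_j/q_j^*\to Q_\infty\quad\text{in }L^1_{\rm loc}(\C\setminus\mathcal S),
\]
where $Q_\infty$ is holomorphic and not identically zero. The bound on cells gives $|Q_\infty|\le C\dist(\cdot,\mathcal S)^{-2}$. Thus $Q_\infty dz^2$ is meromorphic on the sphere, with poles of order at most two, including at $\infty$.

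Let $\omega^+$ and $\omega^-$ be the weak limits on the sphere of $\frac14H_j^2\mu_j$ and $\frac12|\Ao_j|^2\mu_j$. By \eqref{eq:quant} and \eqref{eq:basic}, their total masses are $4\pi k$ and $4\pi(k-1)$. We write $\omega^\pm(p)$ for the mass at a point. Every pole $p$ satisfies
\begin{equation}\label{eq:heavy}
\omega^+(p)\ge\tfrac72\pi .
\end{equation}
To see this, make a fixed M\"obius change of chart so that $p=0$. If \eqref{eq:heavy} fails, Lemma~\ref{lem:mean}(i) bounds $e^{u_j}$ uniformly on a disc around $0$. The holomorphic approximations of $Q_j/q_j^*$ from Lemma~\ref{lem:holo} converge on an annulus around $0$, hence also inside it. Then $0$ is not a pole.

\emph{Step 2: the neck at a pole.} Let $p=0$ be a pole of order $m$. Choose $r_j\downarrow0$, pass to the charts $z/r_j$, and put $q_j=q_j^*r_j^{2-m}$. If $r_j$ decreases slowly enough, then in the new charts
\begin{gather*}
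\int_{1/R<|z|<R}(1+|A_j|^2)\,d\mu_j\to0\quad\text{for every }R,\qquad \int_{|z|<1}K_j\,d\mu_j\to\omega^+(p)-\omega^-(p),\\
Q_j/q_j\to cz^{-m}\ \text{in }L^1(\mathcal N)\ \text{with }c\neq0,\qquad \delta_j/q_j^{\nu_k}\to0 .
\end{gather*}
Integrating Lemma~\ref{lem:int} over $t\in(0,1)$ shows that
\begin{equation}\label{eq:beta}
\omega^+(p)-\omega^-(p)=-2\pi\beta_p\qquad\text{with }\beta_p\in2\Z .
\end{equation}
By \eqref{eq:green}, $\nabla u_j\to\beta_p\nabla\log|z|$ in $L^1_{\rm loc}(\C)$. So for suitable $\ell_j>0$ we have $u_j-\log\ell_j\to\beta_p\log|z|$ in $W^{1,1}_{\rm loc}(\C)$. By Lemma~\ref{lem:mean}(ii), this convergence is uniform on $\mathcal N$. Since $\mu_j(\mathcal N)\to0$, we get $\ell_j\to0$. By Cauchy--Schwarz, $q_j/\ell_j$ is bounded by a constant times $(\int_{\mathcal N}|A_j|^2d\mu_j)^{1/2}$, which tends to zero.

Lemma~\ref{lem:pole} therefore applies. Since $\delta_j/q_j^{\nu_k}\to0$, it shows that the pole is simple and that
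\begin{equation}\label{eq:large}
\nu(p):=\max\{\beta_p+1,-\beta_p\}>\nu_k .
\end{equation}

\emph{Step 3: the energy at a pole.} We claim that
\begin{equation}\label{eq:end}
\omega^+(p)\ge4\pi(\nu(p)-1)\qquad\text{if }\beta_p<0 .
\end{equation}
On $\mathcal N$, the maps $f_j/\ell_j$ have bounded gradients, their Laplacians tend to zero in $L^2$, and $\nabla n_j\to0$ in $L^2$. After translations, they converge in $W^{2,2}_{\rm loc}$ to a conformal map into a plane with conformal factor $|z|^{\beta_p}$. Up to a rigid motion, this map is $z^{\beta_p+1}/(\beta_p+1)$. Hence there are $x_j\in\R^3$ with
\[
\nabla\log|f_j-x_j|\to(\beta_p+1)\nabla\log|z|\quad\text{in }L^2_{\rm loc}(\mathcal N).
\]
Apply \eqref{eq:LY} with $x=x_j$ and a radial cutoff $0\le\phi\le1$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge\frac32$. The last integral is conformally invariant, so the last term tends to $-4\pi(\beta_p+1)=4\pi(\nu(p)-1)$. The other two terms on the right are nonnegative. The upper limit of the left side is at most $\omega^+(p)$. This proves \eqref{eq:end}.

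\emph{Step 4: counting.} A nonzero meromorphic quadratic differential on the sphere has at least four poles, counted with multiplicity. By Step 2 there are thus four distinct simple poles. Let $\nu$ be the least of their numbers $\nu(p)$. By \eqref{eq:large}, $\nu\ge2$. From \eqref{eq:heavy}, \eqref{eq:beta} and \eqref{eq:end},
\[
\omega^-(p)\ge2\pi\nu+\tfrac32\pi\quad\text{if }\beta_p\ge0,\qquad\qquad\omega^-(p)\ge2\pi\nu-4\pi\quad\text{if }\beta_p<0 .
\]
If at least two of the four poles have $\beta_p\ge0$, then $4\pi(k-1)\ge8\pi\nu-5\pi$. This gives $k\ge2\nu-\frac14$. Otherwise three of them have $\beta_p<0$, and \eqref{eq:end} and \eqref{eq:heavy} give $4\pi k\ge12\pi(\nu-1)+\frac72\pi$. This gives $k\ge3\nu-\frac{17}8\ge2\nu-\frac18$. In both cases $2\nu\le k$, which contradicts \eqref{eq:large}.
\end{proof}

\begin{proposition}[Global estimate]\label{prop:global}
We have $\int|\Ao|\,d\mu\le C\delta^{1/\nu_k}|\log\delta|$.
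\end{proposition}

\begin{proof}
Let $G=\bigcap_iG(z_i)$, with $G(z_i)$ from Lemma~\ref{lem:scales}. Then $\mu(\C\setminus G)\le N\delta^2$, so $\int_{\C\setminus G}|\Ao|\,d\mu\le C\delta$ by Cauchy--Schwarz. In each annulus of $G(z_i)$, the points with $\rho(z)=|z-z_i|$ are covered by a bounded number of cells. Hence $G$ is covered by $C|\log\delta|$ cells, and Proposition~\ref{prop:cell} finishes the proof.
\end{proof}

\section{From the Hopf differential to a union of spheres}

Put $w=f-n$. On a unit sphere, $w$ is the center. In general $dw$ is tangential and $|dw|\le|\Ao|+|h|$. By Proposition~\ref{prop:global}, the next statement with $\eta=C\delta^{1/\nu_k}|\log\delta|$ completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}[Choice of the spheres]\label{prop:spheres}
Assume \eqref{eq:hyp}, \eqref{eq:quant} and $\int|dw|\,d\mu\le\eta$, where $\delta,\eta>0$ are small in terms of $\Lambda$. Then there is a set $P$ of at most $k$ points with
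\[
\int\dist(w,P)\,d\mu+d_{\mathcal H}\Bigl(f(\Sp^2),\bigcup_{c\in P}\partial B_1(c)\Bigr)\le C\eta .
\]
\end{proposition}

\begin{proof}
Simon's monotonicity formula \cite{Si} gives $\mu(\{|f-x|<r\})\le Cr^2$ for all $x$ and $r$. Consequently
\begin{equation}\label{eq:growth}
\int\frac{d\mu}{|f-x|}\le C,\qquad\int_{|f-x|\ge R}\frac{d\mu}{|f-x|^4}\le\frac C{R^2}.
\end{equation}

\emph{Step 1: the centers.} For $p\in\Sp^2$ put $I(p)=\int|dw|\,|f-f(p)|^{-1}d\mu$. By \eqref{eq:growth}, $\int I\,d\mu\le C_1\eta$ for some $C_1=C_1(\Lambda)\ge1$. Use \eqref{eq:LY} with $x=f(p)$ and $\phi=(1-|w-w(p)|/r)_+$. Together with \eqref{eq:basic}, it gives
\begin{equation}\label{eq:mass}
\mu(\{|w-w(p)|<r\})\ge4\pi-\frac2{k+1}-C\delta\ge3\pi\qquad\text{if }r>0\text{ and }r\ge(k+1)I(p).
\end{equation}
Call $p$ \emph{good} if $I(p)\le C_1\eta$. The other points have total measure at most one. Put $r_0=(k+1)C_1\eta$, which we may assume is at most one. Let $P$ be a maximal $2r_0$--separated subset of the values of $w$ at good points.

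The sets $\{|w-c|<r_0\}$, $c\in P$, are disjoint. By \eqref{eq:mass}, $k+1$ of them would have total area at least $4\pi(k+1)-2-C\delta$, contrary to \eqref{eq:quant}. So $P$ has at most $k$ points. At good points, $\dist(w,P)<2r_0$. For arbitrary $p$, the set in \eqref{eq:mass} with $r=(k+1)I(p)+\eta$ contains a good point. Hence $\dist(w(p),P)\le(k+1)I(p)+\eta+2r_0$, and integration gives the first estimate.

\emph{Step 2: the surface is near the spheres.} For $x\in\R^3$ put $y=f-x$ and
\[
\psi=\tfrac12(|w-x|^2-1)=\tfrac12|y|^2-\langle y,n\rangle .
\]
Since $dw$ is tangential, $d\psi=\langle y,dw\rangle$. With $\phi=(1-|\psi|/\tau)_+$, the last term in \eqref{eq:LY} therefore has modulus at most $2\eta/\tau$.

Let $x=f(p)$ and $\tau=2\eta$. Then $\phi(p)=1$, so \eqref{eq:LY} gives $\mu(\{|\psi|<\tau\})\ge4\pi-1-C\delta>1$. This set contains a good point, where $\bigl||w-x|-1\bigr|\le2\tau$. Thus $x$ is within $2\tau+2r_0$ of one of the spheres.

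\emph{Step 3: the spheres are near the surface.} Let $c\in P$ and $|x-c|=1$, and suppose $R:=\dist(x,f(\Sp^2))>0$. Take $\tau=4r_0$ in the definition of $\phi$. On $\{|w-c|<r_0\}$ we have $|\psi|\le2r_0$, so $\int\phi\,d\mu\ge\frac32\pi$ by \eqref{eq:mass}. Moreover,
\[
Y-\frac H4=-\frac\psi{|y|^2}-\frac h4 .
\]
Now \eqref{eq:LY} and \eqref{eq:growth} give $\frac32\pi-C\delta\le C\tau^2R^{-2}+\delta^2+\frac12$. Hence $R\le C\eta$.
\end{proof}

\section{Optimality and the four--sphere threshold}

\subsection{Delaunay necks}

Chains of spheres joined by necks are the standard example of bubbling; compare \cite{CM}. We need their precise asymptotics.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Consider a surface of revolution, and let $r$ be the distance to the axis. If the radial component of the normal is $r+G(r)/r$, then the principal curvatures are
\[
1+G/r^2\qquad\text{and}\qquad1-G/r^2+G'/r .
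\]
In particular $H=2+G'/r$. The choice $G=0$ gives the unit sphere. The choice $G=\eps(1-\eps)$ gives the unduloid with $\eps\le r\le1-\eps$.

Suppose an immersed sphere contains a cap $\{r\le\frac12\}$ of a unit sphere, with the outward normal. We \emph{attach a sphere} as follows. As $r$ decreases from $\frac12$ to $\frac14$, let $G$ pass from $0$ to $\eps(1-\eps)$ by a fixed smooth cutoff. Follow the unduloid through its waist and the next bulge. Let $G$ return to $0$ as $r$ decreases from $\frac34$ to $\frac12$, and close up with a spherical cap. On the new part, $|H-2|\le C\eps$, and the operation can be repeated on the new cap.

On the unduloid, the elements of area and height are
\[
\frac{2\pi r^2\,dr}{\Pi},\qquad\frac{(r^2+G)\,dr}{\Pi},\qquad\text{where }\Pi=\sqrt{(r^2-\eps^2)((1-\eps)^2-r^2)},
\]
and $|\Ao|=\sqrt2\,G/r^2$. On the new part of $\{r\ge\frac14\}$ we have $|\Ao|\le C\eps$. Since $\int_\eps^\infty r^{-2}(r^2-\eps^2)^{-1/2}dr=\eps^{-2}$, the operation increases $W=4\pi+\frac12\int|\Ao|^2d\mu$ by
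\[
4\pi G^2\int_\eps^{1/4}\frac{dr}{r^2\,\Pi}+O(\eps^2)=4\pi(1-\eps)+O(\eps^2|\log\eps|).
\]

Start from a unit sphere and attach $k-1$ spheres along one axis. With $\delta=C\eps$ we obtain $|W-4\pi k|\ge c\delta$ and $\int|\Ao|\,d\mu\ge c\delta|\log\delta|$. On $\{r\ge\frac14\}$ the surface is within $O(\eps)$ of $k$ unit spheres. By the formula for the height, the two spheres adjacent to a waist have distance $\eps|\log\eps|+O(\eps)$ from its plane.

Suppose that, along a sequence, some union of at most $k$ unit spheres has Hausdorff distance $o(\eps|\log\eps|)$ from the surface. Then it has exactly $k$ members. Comparing on $\{r\ge\frac14\}$, their centers are within $o(\eps|\log\eps|)$ of the centers of the spheres just described. A waist is then at distance at least $\frac12\eps|\log\eps|$ from the union, which is a contradiction.
\end{proof}

\subsection{Bryant's surface}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
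\emph{Step 1: the minimal surface.} Put
\[
U_1=-\frac1{3(z^3-1)},\quad U_2=\frac{z^4-4z}{z^3-1},\quad U_3=-\frac{z^2}{z^3-1},\qquad\Gamma=\bigl(U_1-U_2,\ i(U_1+U_2),\ 2U_3\bigr).
\]
With $\psi_1=z/(z^3-1)$ and $\psi_2=(z^3+2)/(z^3-1)$, we have $U_1'=\psi_1^2$, $U_2'=\psi_2^2$ and $U_3'=\psi_1\psi_2$. So $\Gamma'$ is null and nowhere zero, and $\Gamma$ has simple poles at the cube roots of unity and at $\infty$. Hence $x=\operatorname{Re}\Gamma$ is a nonflat conformal minimal immersion of a four--punctured sphere $\mathcal M$. It is one of the surfaces of \cite{Br}. Let $N$ be its normal, and put $x^*=\operatorname{Im}\Gamma$.

\emph{Step 2: a first order deformation.} Let $x_\eps=x+\frac\eps2\,x\times x^*$. Since $\partial_z(x\times x^*)=\frac i2\Gamma'\times\bar\Gamma$ has zero bilinear product with $\Gamma'$, the map $x_\eps$ is conformal up to $O(\eps^2)$. The Cauchy--Riemann equations give $\Delta x_\eps=-2\eps\,\partial_1x\times\partial_2x$. Thus $x_\eps$ has mean curvature $2\eps+O(\eps^2)$ on compact sets.

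Choose a smooth vector field $V$ along $x$ with $\langle V,N\rangle>0$ that equals the limiting normal far out on each end. Put
\[
\phi=\frac{\langle x\times x^*,N\rangle}{2\langle V,N\rangle}.
\]
The variations $x+\eps\phi V$ and $x_\eps$ have the same normal part, and $x$ is minimal. So $x+\eps\phi V$ also has mean curvature $2\eps+O(\eps^2)$ on compact sets.

On an end, after a rotation and in a suitable coordinate $\zeta\to\infty$, we have $\Gamma=(1,-i,0)\zeta+\Gamma_0+O(1/\zeta)$. Then $N=e_3+O(|\zeta|^{-2})$ and $\phi=-\frac12|\zeta|^2+(\text{linear})+O(1)$. A horizontal translation absorbs the linear term. After a vertical translation as well, the end is the graph of a function $v$ over $\{|y|\ge R_0\}\subset\R^2$, and
\[
\phi=-\tfrac12|y|^2+\psi,\qquad|\nabla^lv|\le C|y|^{-1-l},\qquad|\nabla^l\psi|\le C|y|^{-l}\quad(l\le2).
\]

\emph{Step 3: closing the ends.} Let $s_\eps(y)=\eps^{-1}(\sqrt{1-\eps^2|y|^2}-1)$. Its graph lies on a sphere of radius $1/\eps$. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $|y|\ge2R_0$, replace the graph of $v+\eps\phi$ by the graph of
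\[
s_\eps+\chi(\eps|y|)(v+\eps\psi),
\]
and complete it by the rest of that sphere. Interpolate on $\{R_0\le|y|\le2R_0\}$, where the two functions differ by $O(\eps^3)$ in $C^2$. Doing this on all four ends gives a smoothly immersed sphere.

We claim that $|H-2\eps|\le C\eps^2/|y|$ for $2R_0\le|y|\le1/(2\eps)$. For $|y|\ge1/(4\eps)$, the perturbation of $s_\eps$ has gradient $O(\eps^2)$ and Hessian $O(\eps^3)$, which gives the claim. Now fix $y$ with $R=|y|\le1/(4\eps)$. Let $\mathcal H$ be the mean curvature operator for graphs, and put
\[
\Xi(\tau)=\mathcal H(s_\tau+v+\tau\psi)(y)-\mathcal H(s_\tau)(y),\qquad0\le\tau\le\eps .
\]
We have $\mathcal H(s_\tau)=2\tau$, so Step 2 gives $\Xi(0)=\Xi'(0)=0$. Dilate by $1/R$ and put $\sigma=\tau R$. Then $s_\tau$ becomes $s_\sigma$, and $v+\tau\psi$ becomes $R^{-2}(\tilde v+\sigma\tilde\psi)$, with $\tilde v$ and $\tilde\psi$ bounded in $C^2$ near the unit circle. Therefore $|\partial_\sigma^2(R\,\Xi)|\le CR^{-2}$. Taylor's formula gives $|R\,\Xi(\eps)|\le C\eps^2$, as claimed.

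It follows that $\int|H-2\eps|^2d\mu\le C\eps^4|\log\eps|$. Dilating by $\eps$, we obtain immersions $f_\eps$ with
\[
\|H-2\|_{L^2}\le C\eps^2|\log\eps|^{1/2},\qquad W\to16\pi .
\]
For $k>4$, attach $k-4$ further spheres as in part (a), away from the core and with neck parameter $\eps^3$. The bound on the defect persists, and $W\to4\pi k$.

\emph{Step 4: lower bounds.} On compact subsets of $\mathcal M$, the maps $f_\eps/\eps$ converge smoothly to $x$. Since $x$ is not flat, $\int|\Ao|\,d\mu\ge c\eps$. Suppose that, along a sequence, the image of $f_\eps$ were within $o(\eps)$ of a union of at most $k$ unit spheres. Dilating by $1/\eps$ would show that $x(\mathcal M)$ lies in finitely many planes, which is impossible. So the Hausdorff distance is also at least $c\eps$. For $\delta=C\eps^2|\log\eps|^{1/2}$, the number $\eps$ is comparable to $\delta^{1/2}|\log\delta|^{-1/4}$. This proves (b).
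\end{proof}

\begin{thebibliography}{JMOS24}

\bibitem[BZ22]{BZ22} Y. Bi, J. Zhou, \emph{Bi-Lipschitz rigidity for $L^2$-almost CMC surfaces}, arXiv:2212.02946.

\bibitem[BZ26]{BZ26} Y. Bi, J. Zhou, \emph{Linear quantitative rigidity for almost-CMC surfaces}, arXiv:2601.09457.

\bibitem[BC85]{BC} H. Brezis, J.-M. Coron, \emph{Convergence of solutions of $H$-systems or how to blow bubbles}, Arch. Rational Mech. Anal. 89 (1985).

\bibitem[Br84]{Br} R. Bryant, \emph{A duality theorem for Willmore surfaces}, J. Differential Geom. 20 (1984).

\bibitem[CM17]{CM} G. Ciraolo, F. Maggi, \emph{On the shape of compact hypersurfaces with almost-constant mean curvature}, Comm. Pure Appl. Math. 70 (2017).

\bibitem[DM05]{DM} C. De Lellis, S. M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. 69 (2005).

\bibitem[DT12]{DT} C. De Lellis, P. Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations 43 (2012).

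\bibitem[FZ26]{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime}, arXiv:2606.13335.

\bibitem[GLZ24]{GLZ} A. Guerra, X. Lamy, K. Zemas, \emph{On the existence of degenerate solutions of the two-dimensional $H$-system}, arXiv:2409.18068.

\bibitem[HHT25]{HHT} L. Heller, S. Heller, M. Traizet, \emph{Application of Chern--Simons gauge theory to the enclosed volume of constant mean curvature surfaces in the $3$-sphere}, arXiv:2506.20142.

\bibitem[Hi90]{Hi} N. Hitchin, \emph{Harmonic maps from a $2$-torus to the $3$-sphere}, J. Differential Geom. 31 (1990).

\bibitem[Ho83]{Ho} H. Hopf, \emph{Differential geometry in the large}, Lecture Notes in Math. 1000, Springer, 1983.

\bibitem[IT01]{IT} J. Itoh, M. Tanaka, \emph{The Lipschitz continuity of the distance function to the cut locus}, Trans. Amer. Math. Soc. 353 (2001).

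\bibitem[JMOS24]{JMOS} V. Julin, M. Morini, F. Oronzio, E. Spadaro, \emph{A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D}, arXiv:2406.17691.

\bibitem[JN23]{JN} V. Julin, J. Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE 16 (2023).

\bibitem[La12]{Lau} P. Laurain, \emph{Concentration of CMC surfaces in a $3$-manifold}, Int. Math. Res. Not. (2012); arXiv:2211.11813.

\bibitem[La70]{Law} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970).

\bibitem[LY82]{LY} P. Li, S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982).

\bibitem[MRS20]{MRS} A. Malchiodi, M. Rupflin, B. Sharp, \emph{\L ojasiewicz inequalities near simple bubble trees}, arXiv:2007.07017.

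\bibitem[MR13]{MR} A. Mondino, T. Rivi\`ere, \emph{Immersed spheres of finite total curvature into manifolds}, arXiv:1305.6205.

\bibitem[M\v S95]{MS} S. M\"uller, V. \v Sver\'ak, \emph{On surfaces of finite total curvature}, J. Differential Geom. 42 (1995).

\bibitem[My35]{My} S. B. Myers, \emph{Connections between differential geometry and topology. I. Simply connected surfaces}, Duke Math. J. 1 (1935).

\bibitem[Po24]{Po} G. Poggesi, \emph{Bubbling and quantitative stability for Alexandrov's Soap Bubble Theorem with $L^1$-type deviations}, arXiv:2405.06376.

\bibitem[Si93]{Si} L. Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. 1 (1993).

\bibitem[To97]{To97} P. Topping, \emph{The optimal constant in Wente's $L^\infty$ estimate}, Comment. Math. Helv. 72 (1997).

\bibitem[To04]{To04} P. Topping, \emph{Repulsion and quantization in almost-harmonic maps, and asymptotics of the harmonic map flow}, Ann. of Math. 159 (2004).

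\bibitem[To08]{To08} P. Topping, \emph{Relating diameter and mean curvature for submanifolds of Euclidean space}, Comment. Math. Helv. 83 (2008).

\bibitem[Uh89]{Uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. 30 (1989).

\bibitem[Va88]{Va} G. Valli, \emph{On the energy spectrum of harmonic $2$-spheres in unitary groups}, Topology 27 (1988).

\bibitem[Wa23]{Wa} A. Waldron, \emph{\L ojasiewicz inequalities for maps of the $2$-sphere}, arXiv:2312.16686.

\bibitem[We86]{We} H. Wente, \emph{Counterexample to a conjecture of H. Hopf}, Pacific J. Math. 121 (1986).

\end{thebibliography}

\end{document}
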